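\documentclass[a4paper,oneside,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qu}{\overline q}
\newcommand{\ql}{\underline q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of asymptotic quantization\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Iacobelli's asymptotic formula for the quantization error of a measure on a complete Riemannian manifold. Neither Zador's theorem on $\R^d$ nor Pierce's lemma is assumed. We cut the measure into compact pieces and dilate each of them so that the density becomes nearly constant. A random translation then gives the upper bound, singular part included, and the lower bound follows from the upper one by passing to a complement.

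\medskip
{\bf R\'esum\'e:} Nous donnons une preuve courte et autonome de la formule asymptotique de Iacobelli pour l'erreur de quantification sur une vari\'et\'e riemannienne compl\`ete, sans admettre le th\'eor\`eme de Zador ni le lemme de Pierce. Des dilatations par morceaux rendent la densit\'e presque constante. Une translation al\'eatoire fournit alors la majoration, et la minoration s'en d\'eduit par passage au compl\'ementaire.
\end{abstract}

\tableofcontents

\section{Introduction}

To quantize a measure is to replace it by finitely many points, chosen so that the mass has to travel as little as possible to reach them. The question comes from signal compression, and it also models the placement of facilities that serve a given population; see \cite{GL} for background. Our subject is the size of the smallest possible error when the number of points is large and the underlying space is curved.

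Throughout, $(\M,g)$ is a complete connected Riemannian manifold of dimension $d\geq1$ without boundary, and $r\geq 1$ is fixed. Measures are finite, positive and Borel. We write $|E|$ for the Lebesgue measure of $E\subset\R^d$, and $\mu|_K$ for the restriction of $\mu$ to $K$.

\begin{defi}
For a measure $\mu$ on $\M$ (in particular, on $\R^d$), the \emph{$N$-th quantization error} is
$$
V_{N,r}(\mu):=\inf\Bigl\{\int \dist(x,\alpha)^r\,d\mu(x)\ :\ \alpha\subset \M,\ 1\le\#\alpha\le N\Bigr\}.
$$
The \emph{upper and lower quantization coefficients} are
$$
\qu(\mu):=\limsup_{N\to\infty}N^{r/d}V_{N,r}(\mu),\qquad
\ql(\mu):=\liminf_{N\to\infty}N^{r/d}V_{N,r}(\mu).
$$
\end{defi}

\begin{defi}
The \emph{constant of the unit cube} is
$$
Q=Q_r\bigl([0,1]^d\bigr):=\inf_{N\geq1}N^{r/d}V_{N,r}\bigl(\one_{[0,1]^d}\,dy\bigr).
$$
\end{defi}

This constant is positive, because $N$ balls of volume $1/(2N)$ miss at least half of the cube.

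The hypothesis at infinity involves the rate at which geodesics issuing from a point $x_0\in\M$ spread apart. For $\rho\geq0$ put
$$
A_{x_0}(\rho):=\sup\bigl\{\,|d_v\exp_{x_0}[w]|\ :\ v,w\in T_{x_0}\M,\ |v|=|w|=\rho,\ v\perp w\,\bigr\},
$$
with $A_{x_0}=0$ if $d=1$. On $\R^d$ we have $A_{x_0}(\rho)\le\rho$. We shall prove the following result, which is \cite[Theorem 1.4]{I}.

\begin{thm}[Iacobelli]\label{thm:main}
Let $\mu=h\,d\vol+\mu^s$ be a measure on $\M$, with singular part $\mu^s$. Suppose that, for some $x_0\in\M$ and $\delta>0$,
\begin{equation}\label{eq:moment}
\int_\M \Bigl[\dist(x,x_0)^{r+\delta}+A_{x_0}\bigl(\dist(x,x_0)\bigr)^r\Bigr]\,d\mu(x)<\infty .
\end{equation}
Then
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{r/d}V_{N,r}(\mu)=Q\,\biggl(\int_\M h^{d/(d+r)}\,d\vol\biggr)^{(d+r)/d}<\infty .
\end{equation}
\end{thm}

On $\R^d$ this is the theorem of Zador \cite{Za} and Bucklew and Wise \cite{BW}, whose first complete proof is in Graf and Luschgy \cite[Theorem 6.2]{GL}. Compactly supported measures on manifolds were studied by Gruber \cite{Gr} and Kloeckner \cite{K}. After \cite{I}, Ayd{\i}n and Iacobelli \cite{AI} replaced $A_{x_0}$ by a bound on the covering numbers of spheres, and Ayd{\i}n \cite{A} developed the theory for metric measure spaces and rectifiable measures.

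The established proof goes through a chain of special cases. It begins with the uniform measure on a cube. It then treats finite unions of cubes, where the points must be allocated optimally among the cubes, with one argument for each of the two inequalities. General densities, singular measures and sums of the two follow in turn, and Pierce's lemma \cite[Lemma 6.6]{GL} removes the assumption of compact support. The proof in \cite{I} takes the Euclidean theorem and Pierce's lemma as known and runs through the chain again in charts. The recent extensions \cite{BP,DI} follow the same plan.

We replace this chain by a change of variables. A dilation by a factor $c$ multiplies volumes by $c^d$ and $r$-th powers of distances by $c^r$. The quantization error is therefore unchanged if the density is divided by $c^{d+r}$ at the same time. With $c=h^{1/(d+r)}$ the new density is $1$, and the new volume is the integral in \eqref{eq:limit}. We do this piece by piece, and are left with a nearly uniform measure on a compact set $E\subset\R^d$, plus a small singular part. Averaging over the translates of a periodic configuration gives the sharp upper bound for \emph{every} measure on $E$. The upper bound for the complement of $E$ in a cube then gives the lower bound for $E$. There is no allocation problem among the pieces and no separate step for singular measures. Even the existence of the limit for a cube is not needed in advance. We use only basic measure theory, normal coordinates and the Hopf--Rinow theorem.

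The individual devices have precedents. Changing variables to flatten a density is Bennett's \emph{companding} \cite{Be}. As Gersho \cite{Ge} observed, a suitable smooth map does not exist in general when $d\geq2$; ours is only defined piecewise. To keep the pieces from interacting we add a fixed finite set of points, as in the ``firewall'' argument of \cite{GL,I}. Repeating a configuration of the cube periodically is the first step in \cite{GL}, and translating a quantizer at random is known as \emph{dithering} \cite{Zi}. The passage to the complement is a classical tool for thermodynamic limits; see \cite[Section 2.3]{LLS}. Finally, the polar grid of Lemma \ref{lem:grid} is the one in \cite[Section 3]{I}, with explicit radii in place of the appeal to Pierce's lemma. These radii are quantiles of a Pareto law, from which the probabilistic proof of that lemma draws its points; an explicit grid of a different kind appears in \cite{DI}. What we contribute is the argument that combines these devices, which we have not found in the literature.

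Section \ref{sec:compact} deals with a compact set that carries almost all of the mass. In Section \ref{sec:rest} we control the remaining mass and prove the two inequalities in \eqref{eq:limit}.

\section{Proof of Theorem \ref{thm:main}: the compact part}\label{sec:compact}

Fix a measure $\mu=h\,d\vol+\mu^s$ on $\M$ and a Borel set $Z$ of zero volume on which $\mu^s$ is concentrated. We choose $h$ Borel, finite everywhere, and equal to $0$ on $Z$. For a Borel set $B\subset\M$ let
$$
I(B):=\int_B h^{d/(d+r)}\,d\vol .
$$
Given $\e>0$, the notation $a\approx b$ means $e^{-C\e}b\le a\le e^{C\e}b$. Here, and wherever it appears in an exponent, $C$ depends only on $d$ and $r$ and may change from line to line.

\subsection{Flattening argument}

\begin{lem}\label{lem:flatten}
For every $\e>0$ there are compact sets $K\subset\M$ and $E\subset\R^d$, and a measure $\nu$ concentrated on $E$, such that:
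\begin{enumerate}
\item[\rm(i)] $\mu(\M\setminus K)\le\e$ and $|E|\approx I(K)$;
\item[\rm(ii)] $\nu=f\,\one_E\,dy+\nu^s$, where $f\approx1$ on $E$ and $0\le\nu^s(E)\le\e\,\mu(\M)$;
\item[\rm(iii)] $\qu(\mu|_K)\approx\qu(\nu)$ and $\ql(\mu|_K)\approx\ql(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Normal coordinates on a sufficiently small ball change distances by a factor between $e^{-\e}$ and $e^{\e}$, and volumes by a factor between $e^{-d\e}$ and $e^{d\e}$. Cover $\M$ by countably many such balls. The measure $\mu$ is concentrated on the union of the disjoint sets
$$
Z\qquad\text{and}\qquad H_k:=\{e^{k\e}\le h<e^{(k+1)\e}\},\quad k\in\Z .
$$
Partition each of these sets into countably many Borel pieces, each contained in one ball. By inner regularity there are disjoint compact sets $K_1,\dots,K_m$, each contained in one piece, whose union $K$ satisfies $\mu(\M\setminus K)\le\e$. Choose pairwise disjoint open sets $U_i\supset K_i$, each inside one of the balls, and let $\varphi_i:U_i\to\R^d$ be the corresponding coordinates. Set
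$$
\Phi_i:=c_i\varphi_i+b_i,\qquad
c_i:=\begin{cases} e^{k\e/(d+r)}&\text{if }K_i\subset H_k,\\ \e^{-1/r}&\text{if }K_i\subset Z,\end{cases}
$$
where the vectors $b_i$ are chosen to make the bounded open sets $\Phi_i(U_i)$ disjoint. Define
$$
E_i:=\Phi_i(K_i),\qquad E:=\bigcup_iE_i,\qquad \nu:=\sum_i c_i^{-r}\,(\Phi_i)_\#(\mu|_{K_i}).
$$
If $K_i\subset H_k$, then $\mu^s(K_i)=0$ and $h\approx c_i^{d+r}$ on $K_i$. Hence, for every Borel set $B\subset K_i$,
$$
\nu(\Phi_i(B))=c_i^{-r}\mu(B)\approx c_i^d\,\vol(B)\approx|\Phi_i(B)|,
\qquad c_i^d\,\vol(B)\approx I(B).
$$
If $K_i\subset Z$, then $|E_i|=I(K_i)=0$ and $\nu(E_i)=\e\,\mu(K_i)$. This proves (i) and (ii).

For (iii), pick $\eta>0$ such that the closed $\eta$-neighborhood of each $K_i$ lies in $U_i$, and a finite set $F\subset\M$ with $\dist(\cdot,F)\le\eta$ on $K$. Given $\alpha\subset\M$ with $1\le\#\alpha\le N$, let
$$
\beta:=\bigcup_i\Phi_i\bigl((\alpha\cup F)\cap U_i\bigr).
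$$
Since the $U_i$ are disjoint, $\#\beta\le N+\#F$. For $x\in K_i$, a point of $\alpha\cup F$ nearest to $x$ lies in $U_i$, so
$$
\dist(\Phi_i(x),\beta)\le e^{\e}c_i\dist(x,\alpha\cup F)\le e^{\e}c_i\dist(x,\alpha).
$$
Take $r$-th powers, integrate against $c_i^{-r}\mu|_{K_i}$, sum over $i$, and take the infimum over $\alpha$. We obtain
$$
V_{N+\#F,\,r}(\nu)\le e^{r\e}\,V_{N,r}(\mu|_K).
$$
As $F$ does not depend on $N$, this gives $\qu(\nu)\le e^{r\e}\qu(\mu|_K)$ and $\ql(\nu)\le e^{r\e}\ql(\mu|_K)$. The construction is symmetric: the compact sets $E_i$ lie in the disjoint open sets $\Phi_i(U_i)$, the map $\Phi_i^{-1}$ is $e^\e c_i^{-1}$-Lipschitz, and $\mu|_K=\sum_ic_i^{r}(\Phi_i^{-1})_\#(\nu|_{E_i})$. The same argument therefore gives the two inequalities with $\nu$ and $\mu|_K$ exchanged.
\end{proof}

\subsection{The flat quantization error}

The next estimate requires no regularity of the set or of the measure.

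\begin{lem}\label{lem:shift}
If a measure $\nu$ is concentrated on a compact set $E\subset\R^d$, then
$$
\qu(\nu)\le Q\,\nu(E)\,|E|^{r/d}.
$$
\end{lem}

\begin{proof}
Fix $v>|E|$, an integer $n\geq1$ and a set $\alpha\subset\R^d$ with $1\le\#\alpha\le n$. Given $N$, put $\ell:=(nv/N)^{1/d}$. Since $E$ is compact, its closed $\ell\sqrt d$-neighborhood has volume at most $v$ for all large $N$.

For $\tau\in[0,1)^d$, tile $\R^d$ by the cubes $\ell\bigl(k+\tau+[0,1)^d\bigr)$, $k\in\Z^d$. The tiles that meet $E$ lie in that neighborhood, so there are at most $v/\ell^d=N/n$ of them. For each such tile take the points $\ell(k+\tau+\alpha)$. This uses at most $N$ points in all, whence
$$
V_{N,r}(\nu)\le\ell^r\int_E\dist\bigl(\{y/\ell-\tau\},\alpha\bigr)^r\,d\nu(y),
$$
where $\{\cdot\}$ denotes the fractional part in each coordinate. For every $y$, the map $\tau\mapsto\{y/\ell-\tau\}$ preserves Lebesgue measure on $[0,1)^d$. Integrating in $\tau$ and using Fubini's theorem, we find that for all large $N$
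$$
N^{r/d}V_{N,r}(\nu)\le v^{r/d}\,\nu(E)\;n^{r/d}\int_{[0,1]^d}\dist(z,\alpha)^r\,dz .
$$
Let $N\to\infty$, and then take the infimum over $\alpha$, $n$ and $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the general case}\label{sec:rest}

We shall combine configurations by taking their union (compare \cite[Lemma 6.5]{GL}). For two measures $\sigma,\sigma'$, a number $t\in(0,1)$ and large $N$, this gives
$$
V_{N,r}(\sigma+\sigma')\le V_{\lfloor tN\rfloor,r}(\sigma)+V_{\lfloor(1-t)N\rfloor,r}(\sigma').
$$
Since $\lfloor tN\rfloor$ takes every large integer value, it follows that
\begin{align}
\qu(\sigma+\sigma')&\le t^{-r/d}\,\qu(\sigma)+(1-t)^{-r/d}\,\qu(\sigma'),\label{eq:sum-up}\\
\ql(\sigma+\sigma')&\le t^{-r/d}\,\ql(\sigma)+(1-t)^{-r/d}\,\qu(\sigma').\label{eq:sum-low}
\end{align}

\subsection{The remaining mass}

Assumption \eqref{eq:moment} says exactly that the function
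$$
W(x):=\bigl(1+\dist(x,x_0)\bigr)^{r+\delta}+A_{x_0}\bigl(\dist(x,x_0)\bigr)^r
$$
is $\mu$-integrable.

\begin{lem}\label{lem:grid}
There is $C_0=C_0(d,r,\delta)$ such that $\qu(\sigma)\le C_0\int_\M W\,d\sigma$ for every measure $\sigma$ on $\M$.
\end{lem}

\begin{proof}
Let $\kappa:=\delta/r$ and $\psi(u):=u^{-1/\kappa}-1$, a decreasing bijection from $(0,1]$ onto $[0,\infty)$. For $n\geq1$ choose a subset $\Theta_n$ of the unit sphere of $T_{x_0}\M$ that comes within angle $1/n$ of every unit vector and has at most $b\,n^{d-1}$ points, where $b=b(d)$. A maximal $1/n$-separated set will do; for $d=1$ take both unit vectors. The grid
$$
\alpha_n:=\bigl\{\exp_{x_0}(\rho_j\theta')\ :\ 1\le j\le n,\ \theta'\in\Theta_n\bigr\},\qquad\rho_j:=\psi(j/n),
$$
has at most $b\,n^d$ points.

By the Hopf--Rinow theorem, any $x\in\M$ can be written as $\exp_{x_0}(\rho\theta)$ with $\rho=\dist(x,x_0)$ and $|\theta|=1$. Write $\rho=\psi(u)$ and let $j:=\lceil nu\rceil$. Since $|\psi'|$ is decreasing,
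\begin{equation}\label{eq:radial}
0\le\rho-\rho_j\le\frac{|\psi'(u)|}{n}=\frac{(1+\rho)^{1+\kappa}}{\kappa\,n}.
\end{equation}
Join $\theta$ to some $\theta'\in\Theta_n$ by an arc of length at most $1/n$ on the unit sphere. By the definition of $A_{x_0}$, the image of this arc under $\exp_{x_0}(\rho\,\cdot)$ has length at most $A_{x_0}(\rho)/n$. From its endpoint, a radial geodesic of length $\rho-\rho_j$ leads to $\exp_{x_0}(\rho_j\theta')\in\alpha_n$. Thus
$$
\dist(x,\alpha_n)^r\le n^{-r}\Bigl(A_{x_0}(\rho)+\kappa^{-1}(1+\rho)^{1+\kappa}\Bigr)^r\le 2^r(1+\kappa^{-r})\,n^{-r}\,W(x).
$$
Integrate against $\sigma$, with $n=\lfloor(N/b)^{1/d}\rfloor$, and let $N\to\infty$.
\end{proof}

\subsection{Upper bound for $V_{N,r}$}

We show that every measure $\mu$ satisfying \eqref{eq:moment} obeys
\begin{equation}\label{eq:upper}
\qu(\mu)\le Q\,I(\M)^{1+r/d}.
\end{equation}
We may suppose that $I(\M)<\infty$. Given $\e>0$, take $K,E,\nu$ from Lemma \ref{lem:flatten}. That lemma and Lemma \ref{lem:shift} yield
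$$
\qu(\mu|_K)\le e^{C\e}\,Q\,\nu(E)\,|E|^{r/d}\le e^{C\e}\,Q\,\bigl(I(\M)+\e\,\mu(\M)\bigr)\,I(\M)^{r/d}.
$$
By \eqref{eq:sum-up} and Lemma \ref{lem:grid}, for each $t\in(0,1)$,
$$
\qu(\mu)\le t^{-r/d}\,\qu(\mu|_K)+(1-t)^{-r/d}\,C_0\int_{\M\setminus K}W\,d\mu .
$$
The last integral tends to $0$ with $\e$, because $W\in L^1(\mu)$ and $\mu(\M\setminus K)\le\e$. Letting first $\e\to0$ and then $t\to1$ proves \eqref{eq:upper}.

\subsection{Lower bound for $V_{N,r}$}

We first claim that, for every compact set $E\subset\R^d$,
\begin{equation}\label{eq:flat-lower}
\ql(\one_E\,dy)\ge Q\,|E|^{1+r/d}.
\end{equation}
This is trivial if $|E|=0$. Both sides are invariant under translations and homogeneous of degree $d+r$ under dilations, so we may assume that $E\subset[0,1]^d$ and $t:=|E|\in(0,1)$. The uniform measure on $E':=[0,1]^d\setminus E$ has bounded support, so \eqref{eq:upper} applies to it on the manifold $\R^d$ and gives $\qu(\one_{E'}\,dy)\le Q(1-t)^{1+r/d}$. By the definition of $Q$ and by \eqref{eq:sum-low},
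$$
Q\le\ql\bigl(\one_{[0,1]^d}\,dy\bigr)\le t^{-r/d}\,\ql(\one_E\,dy)+Q\,(1-t).
$$
Rearranging gives \eqref{eq:flat-lower}.

Now take $K,E,\nu$ from Lemma \ref{lem:flatten}. Since $\ql$ is monotone and positively homogeneous in the measure,
$$
\ql(\mu)\ge\ql(\mu|_K)\ge e^{-C\e}\,\ql(\one_E\,dy)\ge e^{-C\e}\,Q\,I(K)^{1+r/d}.
$$
Let $K^{(j)}$ be the set obtained for $\e=2^{-j}$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in all but finitely many $K^{(j)}$. The same is then true of $\vol$-almost every point of $\{h>0\}$, and Fatou's lemma gives $\liminf_jI(K^{(j)})\ge I(\M)$. Hence
$$
\ql(\mu)\ge Q\,I(\M)^{1+r/d}.
$$
Together with \eqref{eq:upper}, this proves the equality in \eqref{eq:limit}. The limit is finite by Lemma \ref{lem:grid}, and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
The same proof gives the extension in \cite[Theorem 1.7]{AI}. There $A_{x_0}$ is replaced by a nondecreasing function $G$ such that, for all $n$ and $R>0$, the metric sphere of radius $R$ about $x_0$ is covered by $n^{d-1}$ balls of radius at most a constant times $G(R)/n$. Only the grid in Lemma \ref{lem:grid} changes: let $\alpha_n$ consist of $x_0$ and the centers of these balls for $R=\rho_1,\dots,\rho_{n-1}$. Starting from $x$, follow a minimizing geodesic towards $x_0$ until it reaches the sphere of radius $\rho_j\le\rho$, and then move to the nearest point of $\alpha_n$. The first step is bounded by \eqref{eq:radial}, and the second by a constant times $G(\rho_j)/n\le G(\rho)/n$.
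\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A. D. Ayd{\i}n, {\em Asymptotics of the quantization problem on metric measure spaces}, arXiv:2503.18779.

\bibitem{AI} A. D. Ayd{\i}n, M. Iacobelli, {\em Asymptotic quantization of measures on Riemannian manifolds via covering growth estimates}, arXiv:2402.13164.

\bibitem{Be} W. R. Bennett, {\em Spectra of quantized signals}, Bell System Tech. J. 27 (1948), 446--472.

\bibitem{BP} G. Boutoille, G. Pag\`es, {\em Zador theorem for optimal quantization with respect to Bregman divergences}, arXiv:2604.02354.

\bibitem{BW} J. Bucklew, G. Wise, {\em Multidimensional asymptotic quantization theory with $r$th power distortion measures}, IEEE Trans. Inform. Theory 28 (1982), 239--247.

\bibitem{DI} M. Di Marco, M. Iacobelli, {\em Quantization of measures in Carnot groups}, arXiv:2606.09373.

\bibitem{Ge} A. Gersho, {\em Asymptotically optimal block quantization}, IEEE Trans. Inform. Theory 25 (1979), 373--380.

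\bibitem{GL} S. Graf, H. Luschgy, {\em Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{Gr} P. M. Gruber, {\em Optimum quantization and its applications}, Adv. Math. 186 (2004), 456--497.

\bibitem{I} M. Iacobelli, {\em Asymptotic quantization for probability measures on Riemannian manifolds}, ESAIM Control Optim. Calc. Var. 22 (2016), 770--785; arXiv:1412.4026.

\bibitem{K} B. Kloeckner, {\em Approximation by finitely supported measures}, ESAIM Control Optim. Calc. Var. 18 (2012), 343--359.

\bibitem{LLS} M. Lewin, E. H. Lieb, R. Seiringer, {\em Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. 5 (2018), 79--116; arXiv:1705.10676.

\bibitem{Za} P. L. Zador, {\em Asymptotic quantization error of continuous signals and the quantization dimension}, IEEE Trans. Inform. Theory 28 (1982), 139--149.

\bibitem{Zi} J. Ziv, {\em On universal quantization}, IEEE Trans. Inform. Theory 31 (1985), 344--347.

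\end{thebibliography}

\end{document}
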